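# Optimal first arrival times beyond stable Lévy flights with resetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a searcher that looks for a point target on a line by performing a symmetric Lévy flight with resetting. The mean first arrival time (MFAT) is minimized over the entire jump distribution, with the mean absolute displacement in unit time bounded by one. For Poissonian resetting and a random target at distances of order $\lambda\to\infty$, we prove that the minimum is asymptotic to $(2/\pi^2)J\lambda\ln^2\lambda$, where $J$ is given by a variational formula. For Laplace distributed targets $J=8$. This value is attained by a tempered Cauchy flight, and no renewal protocol lowers it. Arbitrary history-dependent resetting reduces it to between 6 and 6.26. The best stable flight is asymptotically more than twice as slow, and more than three times as slow for a target at a fixed distance.

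## I. Introduction

Foraging animals, proteins moving along DNA and randomized algorithms must divide their time between inspecting a neighborhood and moving elsewhere. Two simple mechanisms control this balance: jumps with a broad distribution of lengths, and returns to the starting point [1,2].

For Brownian motion, Evans and Majumdar showed that resetting makes the mean search time finite and that an optimal rate exists [3]. For random targets they found that the stationary density should ideally be proportional to the square root of the target density [4], a rule obtained by Snider for independent sampling [5]. Pal and Reuveni proved that periodic restart is the best renewal protocol for a given first passage problem [6]. Time-dependent, space-dependent and threshold protocols have been analyzed in Refs. [7–10]. The best allocation of search effort without any constraint on the motion goes back to Koopman [11].

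Lévy flights with resetting were first optimized in discrete time [12]. Kuśmierz and Gudowska-Nowak [13] derived the MFAT in continuous time and proposed a "fair comparison" of flights at equal first absolute moment. Minimizing numerically over the resetting rate and the stability index $\alpha$, they found that $\alpha<2$ becomes optimal beyond a distance of about 10.8. Later work treated other reset and waiting time distributions [14,15], other non-Gaussian motions [16], and the propagators and steady states of general Lévy processes [17,18]. To our knowledge, the smallest MFAT that a general flight can achieve has not been determined.

The closest results on that question concern models without resetting. The optimal index is known to approach the Cauchy value 1 for remote targets [19,20], and Bénichou et al. observed that a cutoff improves Lévy distributed relocations in intermittent search [1]. For walks with $k$ step lengths on an $n$-cycle, Guinard and Korman determined the best cover time up to logarithmic factors, reaching $O(n\ln^3n)$ when $k$ is of order $\ln n$ [21].

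In this work we keep the model and the normalization of Ref. [13] and allow every symmetric Lévy process. For distant targets we find the optimal MFAT with its exact prefactor, construct flights that attain it, and quantify the loss incurred by stable flights. We also bound the gain available from any other resetting rule. Finally, we show that the non-Gaussian optima of Ref. [13] for fixed and Laplace distributed targets can be strictly improved at every finite distance.

Section II defines the flights. Section III gives lower bounds on the MFAT, and Section IV carries out the optimization. Conclusions are drawn in Section V, and three longer proofs are placed in the Appendices.

## II. Free motion and stationary state

### A. Admissible flights

The free motion $X(t)$ starts at the origin and satisfies $\langle e^{ikX(t)}\rangle=e^{-t\psi(k)}$, with

$$\psi(k)=D_0k^2+\int(1-\cos ky)\,\nu(dy).\tag{1}$$

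Here $D_0\ge0$ and $\nu$ is any symmetric Lévy measure. We call the flight *admissible* if

$$\int_0^\infty\frac{dk}{1+\psi(k)}<\infty,\qquad \langle|X(1)|\rangle=\frac2\pi\int_0^\infty\frac{1-e^{-\psi(k)}}{k^2}\,dk\le1.\tag{2}$$

Without the first condition, almost every point has zero probability of being visited [22]. The second is the fair comparison. For a stable flight $\psi=D_\alpha|k|^\alpha$, $1<\alpha\le2$, equality gives $D_\alpha=[\pi/(2\Gamma(1-1/\alpha))]^\alpha$.

The Laplace transform of the free propagator $W_0(x,t)$ is

$$u_r(x)=\frac1\pi\int_0^\infty\frac{\cos kx}{r+\psi(k)}\,dk,\qquad U_r\equiv u_r(0).\tag{3}$$

Resetting to the origin at rate $r$ produces the stationary density $p_s=ru_r$. We will often use the fact that

$$\Delta_r(x)\equiv U_r-u_r(x)=\frac1\pi\int_0^\infty\frac{1-\cos kx}{r+\psi(k)}\,dk\tag{4}$$

decreases with $r$.

The jumps are *completely monotone* if the density of $\nu$ is a mixture of exponentials $e^{-s|y|}$. This class contains Brownian motion, stable and exponentially tempered stable flights, and their independent sums. It consists of the exponents $\psi(k)=\phi(k^2)$ with $\phi$ a complete Bernstein function and $\phi(0)=0$. A nonzero function is complete Bernstein if and only if its reciprocal has the Stieltjes form $a/z+b+\int\omega(dt)/(z+t)$ with $a,b,\omega\ge0$ (Ref. [23], Theorem 7.3). Applied to $r+\phi$, this gives

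$$p_s(x)=\int\frac{e^{-|x|/\ell}}{2\ell}\,\mu(d\ell)\tag{5}$$

for some probability measure $\mu$.

The target is located at $\lambda\xi$. Either $\xi=1$ (a *fixed* target), or $\xi$ has a bounded density $p$ with $\langle|\xi|^{2+\delta}\rangle<\infty$ for some $\delta>0$ (a *random* target). This covers all the examples of Ref. [13]. We write $p_\lambda(x)=p(x/\lambda)/\lambda$ and

$$L=\ln\lambda,\qquad\Lambda=\frac{2L^2}{\pi^2},\qquad Q=\frac L\lambda.\tag{6}$$

Limits refer to $\lambda\to\infty$ unless stated otherwise. The flight and the resetting rule may depend on $\lambda$ and $p$, and all lower bounds are uniform in this choice.

### B. Tempered Cauchy flight

Our upper bounds use the exponent

$$\psi_C(k)=c\left[\sqrt{k^2+m^2}-m+k^2\right],\qquad m=\frac{\sqrt L}{\lambda},\quad c=\frac{\pi}{2L}\left(1-\frac3{\sqrt L}\right).\tag{7}$$

It describes weak diffusion added to a normal inverse Gaussian process [24], whose jump density is

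$$\frac c\pi\int_m^\infty e^{-s|y|}\sqrt{s^2-m^2}\,ds.\tag{8}$$

This density is completely monotone. It behaves as $c/(\pi y^2)$ for $|y|\ll1/m$ and decays exponentially at larger $|y|$.

To check admissibility, bound the Brownian contribution separately and split the integral in Eq. (2) at $k=\sqrt L$. For large $\lambda$,

$$\langle|X(1)|\rangle\le\frac{2c}\pi\ln(1+\lambda)+\frac2{\pi\sqrt L}+\sqrt{\frac2L}\le1-\frac1{2\sqrt L}.\tag{9}$$

The variance of $X(t)$ is $2Dt$, where $D=c(1+1/(2m))\sim\pi\lambda/(4L^{3/2})$. With $w=\sqrt{k^2+m^2}$, direct algebra gives

$$\frac1{\psi_C(k)}=\frac1{Dk^2}+\hat g(k),\qquad\hat g(k)=\frac{1}{c(1+2m)(w+m)(1+w+m)}.\tag{10}$$

By the Stieltjes representation of $1/\phi$, the inverse Fourier transform $g(x)$ is a positive mixture of exponentials in $|x|$. Using $w\ge k$ for the first estimate, we obtain

$$g(0)\le\frac{\ln(1+1/m)}{\pi c}=(1+o(1))\Lambda,\qquad2D\int g\,dx\le\frac1{2m^2}.\tag{11}$$

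Equation (10) also implies $1/(r+\psi_C)\le1/(r+Dk^2)+\hat g$. Hence every flight with $\psi\ge\psi_C$ satisfies

$$U_r\le g(0)+\frac1{2\sqrt{Dr}}.\tag{12}$$

## III. Bounds on the first arrival time

Let $\tau_x$ be the first arrival time of the free flight at $x$. For every admissible flight (Ref. [22], Chapter II),

$$h_r(x)\equiv\langle e^{-r\tau_x}\rangle=\frac{u_r(x)}{U_r},\qquad\int h_r\,dx=\frac1{rU_r}.\tag{13}$$

The integral is the mean length of the set visited before an independent exponential time of rate $r$. The MFAT under Poissonian resetting is [13]

$$T(x)=\frac{1-h_r(x)}{rh_r(x)}=\frac{\Delta_r(x)}{p_s(x)}.\tag{14}$$

Our objective function is $\overline T=\langle T(\lambda\xi)\rangle$.

### A. Consequences of the fair comparison

The normalization limits how small $U_r$ can be. Put $\psi_1=\psi/(1+\psi)$ and $k_0=r\ln(1/r)$, with $r<1$. Then $\psi_1\le1-e^{-\psi}$ and $1/(r+\psi_1)\le1+1/(r+\psi)$. The Cauchy–Schwarz inequality and Eq. (2) yield

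$$\ln^2k_0\le\int_{k_0}^1\frac{r+\psi_1}{k^2}\,dk\int_{k_0}^1\frac{dk}{r+\psi_1}\le\left(\frac\pi2+\frac1{\ln(1/r)}\right)(\pi U_r+1).\tag{15}$$

Therefore

$$U_r\ge(1-o(1))\Lambda\qquad\text{whenever }\ln(1/r)\sim L.\tag{16}$$

A similar sharing of a budget among scales produces the squared logarithm in blind search on the integers [25]. From Eqs. (13) and (16),

$$\int h_Q(\lambda y)\,dy=\frac1{LU_Q}\to0.\tag{17}$$

The normalization also makes long excursions rare:

$$\mathrm{Prob}\Big\{\sup_{s\le t}|X(s)|\ge a\Big\}\le\frac{8t}a\qquad(t>0,\ a\ge4).\tag{18}$$

Indeed, Doob's inequality bounds this probability, call it $P$, by $\lceil t\rceil/a$, which suffices for $t\ge1$. For $t<1$, place $n=\lfloor1/t\rfloor\ge1/(2t)$ consecutive intervals of length $t$ in $[0,1]$. A displacement of size $a$ in any of them forces $\sup_{s\le1}|X(s)|\ge a/2$. Thus $1-(1-P)^n\le2/a$, and $nP\le-\ln(1-2/a)\le4/a$.

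### B. Poissonian resetting

For $r\le Q$, Eqs. (4) and (14) give

$$T(x)\ge U_Q\,\frac{1-h_Q(x)}{p_s(x)}.\tag{19}$$

For $r\ge Q$ we have $h_r\le h_Q$. By Eq. (18), a run between two resets leaves $[-a,a]$ with probability at most $8/(ra)$. The Markov property at the exit time then gives

$$T(x)\ge\frac{1-h_Q(x)}{rh_r(x)},\qquad\int_{|x|>a}rh_r\,dx\le\frac8{aQU_Q}.\tag{20}$$

For a random target take $a=b\lambda$, with $b>0$ such that $\mathrm{Prob}\{|\xi|>b\}>0$, and apply Cauchy–Schwarz and Eq. (17). For a fixed target and completely monotone jumps take $a=\lambda/2$. In that case $h_r$ decreases with $|x|$, so $\lambda h_r(\lambda)\le\int_{|x|>a}h_r\,dx$, and $h_Q(\lambda)\to0$ by Eq. (17). In both cases

$$\overline T\ge\mathrm{const}\cdot L\,\lambda U_Q\qquad(r\ge Q).\tag{21}$$

The extra factor $L$ will exclude these rates from the optimization.

### C. Renewal resetting

Suppose now that the intervals $\theta$ between resets are independent and identically distributed, and independent of the motion. Periodic restart is a special case. With $M(t,x)=\langle\min(t,\tau_x)\rangle$, the MFAT is [6]

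$$T(x)=\frac{\langle M(\theta,x)\rangle}{\mathrm{Prob}\{\tau_x\le\theta\}}.\tag{22}$$

Let $R(t)=\int\mathrm{Prob}\{\tau_x\le t\}\,dx$ be the mean length visited by time $t$. By stationarity of increments, $R(t+s)-R(t)$ is the mean length visited during $[0,s]$ but not during $[s,s+t]$. It decreases with $t$, so $R$ is concave and $R(t-s)\ge(1-s/t)R(t)$.

By Eq. (13), the Laplace transforms of $R$ and $M$ are $1/(r^2U_r)$ and $\Delta_r(x)/(r^2U_r)$. Consequently,

$$M(t,x)=\int_0^t[W_0(0,s)-W_0(x,s)]\,R(t-s)\,ds\ \ge\ R(t)\,\Delta_{2/t}(x).\tag{23}$$

For the inequality we wrote the bracket as $\pi^{-1}\int_0^\infty(1-\cos kx)e^{-s\psi}dk$ and used $\int_0^t(1-s/t)e^{-s\psi}ds\ge1/(\psi+2/t)$. The latter is equivalent to $e^{-z}\ge(2-z)/(2+z)$ for $z\ge0$.

Set $t_0=2/Q$ and $a=8t_0$, and let $R_a(t)$ be the contribution of $|x|>a$ to $R(t)$. We claim that $M(t,x)\ge R_a(t)\Delta_Q(x)$ for all $t$. For $t\ge t_0$ this follows from Eq. (23). For $t<t_0$, concavity of $M$ in $t$ gives $M(t,x)\ge(t/t_0)R(t_0)\Delta_Q(x)$, while Eq. (18) and the Markov property give $R_a(t)\le(t/t_0)R(t_0)$.

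Averaging over $\theta$ and using Eq. (22), we find that every renewal protocol obeys

$$\int_{|x|>a}\frac{\Delta_Q(x)}{T(x)}\,dx\le1.\tag{24}$$

Cauchy–Schwarz now gives $\overline T\ge(\int_{|x|>a}\sqrt{p_\lambda\Delta_Q}\,dx)^2$. Since $a/\lambda\to0$, Eqs. (16) and (17) imply

$$\overline T\ge(1-o(1))\,S(p)\,\lambda\Lambda,\qquad S(p)=\Big(\int\sqrt p\,dy\Big)^2.\tag{25}$$

## IV. Minimization of the MFAT

### A. Fixed target

Consider the flight (7), written as $\psi_C=\phi(k^2)$. Take a length $\ell$ proportional to $\lambda$, put $z_0=-1/\ell^2$, and choose the rate $r=-\phi(z_0)$. Since $\phi$ is analytic and concave on $(-m^2,\infty)$, we have $r\ge\phi'(0)/\ell^2=D/\ell^2$.

The function $r/(r+\phi(z))$ has a simple pole at $z_0$. The measure $\mu$ in Eq. (5) therefore has an atom at $\ell$, of weight

$$\frac{r\ell^2}{\phi'(z_0)}\ge\frac{\phi'(0)}{\phi'(z_0)}\ge\sqrt{1-(m\ell)^{-2}}\to1.$$

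Moreover, Eq. (12) gives $U_r\le g(0)+O(L^{3/2})$. Hence, uniformly in $x$,

$$T(x)\le(1+o(1))\,2\ell\,e^{|x|/\ell}\Lambda.\tag{26}$$

Conversely, Eq. (5) implies $p_s(\lambda)\le1/(2e\lambda)$ for any completely monotone jumps. Equations (19) and (21) then give $T(\lambda)\ge(2e-o(1))\lambda U_Q$. This matches Eq. (26) with $\ell=\lambda$.

*The infimum over all admissible flights with completely monotone jumps and all rates is therefore*

$$T^*\sim2e\,\lambda\Lambda=\frac{4e}{\pi^2}\,\lambda\ln^2\lambda.\tag{27}$$

Some restriction on the jumps is needed when the distance is known exactly. Diffusion with added jumps of length $\lambda$ at rate $1/(2\lambda)$ succeeds with probability of order $1/\lambda$ per run at $r=1$, so its MFAT is $O(\lambda)$. For random targets no restriction is needed.

### B. Random target

Let $\mathcal S$ be the set of stationary densities of all admissible flights at all rates. Equivalently, $q\in\mathcal S$ if $\hat q=1/(1+\chi)$ is integrable and $\chi$ is an exponent of the form (1) with finite first moment. This set is invariant under dilations. Define

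$$J(p)=\inf_{q\in\mathcal S}\int\frac{p(y)}{q(y)}\,dy.\tag{28}$$

It is finite, because stable flights with $\alpha<2$ give densities with tails $|y|^{-1-\alpha}$.

*For every random target, the infimum over all admissible flights and all rates satisfies*

$$T^*\sim J(p)\,\lambda\Lambda=\frac2{\pi^2}J(p)\,\lambda\ln^2\lambda.\tag{29}$$

Both halves of the proof use the probability density $f(y)\propto(1+|y|)^{-2-\delta}$. It has a finite first moment, $\int p/f<\infty$, and $f(y-z)\ge(1+|z|)^{-2-\delta}f(y)$. Given $\chi$ and $0<\epsilon<1$, put $\tilde\chi=(1+\epsilon)\chi+\epsilon(1-\hat f)$. Expanding $1/(1+\tilde\chi)$ in a geometric series shows that the corresponding stationary law obeys

$$\tilde q\ge\frac q{1+\epsilon}+\frac{\epsilon}{(1+\epsilon)^2}\,q*q*f.\tag{30}$$

*Lower bound.* By Eq. (21) we may assume $r\le Q$. Let $q_\lambda(y)=\lambda p_s(\lambda y)$ and $B=\{y:h_Q(\lambda y)>1/L\}$. By Eq. (17), the length of $B$ is at most $1/U_Q\to0$. Equation (19) gives

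$$\overline T\ge(1-1/L)\,\lambda U_QI,\qquad I=\int_{B^c}\frac p{q_\lambda}\,dy.$$

It suffices to consider sequences along which $I$ is bounded. Fix a bounded interval $A$ with $\int_A\sqrt p>0$. Then $\int_Aq_\lambda\ge(\int_{A\setminus B}\sqrt p)^2/I$ stays away from zero, so $q_\lambda*q_\lambda*f\ge\mathrm{const}\cdot f$. As $\tilde q_\lambda\in\mathcal S$, Eq. (30) yields

$$J(p)\le(1+\epsilon)I+\frac{\mathrm{const}}\epsilon\int_B\frac pf\,dy.$$

The last term tends to zero. Letting $\epsilon\to0$ afterwards, we obtain

$$\overline T\ge(J(p)-o(1))\,\lambda U_Q,\tag{31}$$

and Eq. (16) completes the bound.

*Upper bound.* Fix $q\in\mathcal S$ with exponent $\chi$, and let $\chi_0=(1-\epsilon)\chi/(1+\epsilon\chi)$. This is a compound Poisson exponent. Its jumps have characteristic function $1/(1+\epsilon\chi)$ and a finite first moment, and $1/(1+\chi_0)=\epsilon+(1-\epsilon)\hat q$. Choose

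$$\psi(k)=\psi_C(k)+r\tilde\chi_0(\lambda k),\qquad r=\frac1{\lambda L}.\tag{32}$$

The added jumps contribute $O(r\lambda)=O(1/L)$ to $\langle|X(1)|\rangle$, so the flight is admissible by Eq. (9). By Eq. (12), $U_r\le g(0)+O(L^{5/4})$.

Let $w_s$ be the absolutely continuous part of the law with characteristic function $e^{-s\tilde\chi_0}$. Let $\rho_s$ be the law of the tempered Cauchy component at time $s/r$, divided by $\lambda$. Its variance is $O(s/\sqrt L)$. The rescaled stationary density satisfies

$$q_\lambda\ge\int_0^\infty e^{-s}\,w_s*\rho_s\,ds.$$

The right-hand side converges in the $L^1$ norm to $\int e^{-s}w_s\,ds$, which is at least $q(1-\epsilon)/(1+\epsilon)$ by Eq. (30). It is also bounded below by a constant multiple of $f$, as is seen by keeping only $1/2\le s\le1$ and paths with a single added jump, drawn from $f$. Dominated convergence gives

$$\limsup\int\frac p{q_\lambda}\,dy\le\frac{1+\epsilon}{1-\epsilon}\int\frac pq\,dy.$$

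Since $\overline T\le\lambda U_r\int p/q_\lambda$, and $q$ and $\epsilon$ are arbitrary, Eq. (29) follows.

By Cauchy–Schwarz, $J(p)\ge S(p)$, with equality if $\sqrt p$ is proportional to a member of $\mathcal S$. This is the square-root rule of Refs. [4,5]. By the equivalence quoted in Section II A, $\mathcal S$ contains every bounded mixture of Laplace densities with finite first moment. Equality therefore holds for $p\propto e^{-|y|^\beta}$ with $0<\beta\le1$, and for $p\propto(1+|y|)^{-\beta}$ with $\beta>4$. In these cases Eq. (25) shows that *no renewal protocol improves on Poissonian resetting at leading order.*

For the Laplace density $p=e^{-|y|}/2$ we get $J=S=8$. By Eq. (26), the flight (7) itself attains this value with $\ell=2\lambda$.

### C. Arbitrary resetting protocols

We now let the searcher reset at any sequence of stopping times without finite accumulation points. Its decisions may depend on time, on position, on the whole past trajectory and on independent randomness. The only information it gains about the target is that it has not yet been found.

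Koopman's allocation problem [11] defines

$$\Psi(s)=\inf\Big\{\int pe^{-E}dy:\ E\ge0,\ \int E\,dy\le s\Big\},\qquad K(p)=\int_0^\infty\Psi(s)\,ds.\tag{33}$$

In that theory the exponential law of detection is an assumption. Appendix A proves that the resulting bound holds for our model: *for every random target, admissible flight and protocol,*

$$\overline T\ge(1-o(1))\,K(p)\,\lambda\Lambda.\tag{34}$$

For the Laplace density, $E=(b-|y|)_+$ minimizes $pe^{-E}+e^{-b}E/2$ pointwise and has integral $b^2$. Hence $\Psi(b^2)=(1+b)e^{-b}$ and $K=6$.

Appendix B shows that a simple protocol comes close to this bound. It uses the flight (7) and ends the $i$th run on leaving an interval whose width is proportional to $i$. The infimum over all flights and protocols for a Laplace target thus satisfies

$$6-o(1)\le\frac{T^*}{\lambda\Lambda}\le\frac{5+3\sqrt{2\pi}}2+o(1).\tag{35}$$

The upper constant is less than 6.26.

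### D. Comparison with stable flights

Let $q_\alpha$ be the Linnik density, $\hat q_\alpha=1/(1+|k|^\alpha)$, for which $q_\alpha(0)=1/[\alpha\sin(\pi/\alpha)]$. Writing $D_\alpha/r=(\lambda l)^\alpha$, we obtain from Eq. (14)

$$\overline T=\frac{\lambda^\alpha q_\alpha(0)}{D_\alpha}\,\Phi_\alpha(l),\qquad\Phi_\alpha(l)=l^\alpha\left\langle\frac1{q_\alpha(\xi/l)}-\frac1{q_\alpha(0)}\right\rangle.\tag{36}$$

As $\alpha\downarrow1$, we have $q_\alpha(0)/D_\alpha\sim2/[\pi^2(\alpha-1)^2]$. Appendix C shows that in the same limit

$$\inf_l\Phi_\alpha(l)\to C\equiv\inf_l\left\langle\frac l{q_1(\xi/l)}\right\rangle\ge2\sqrt2\,\pi\langle|\xi|\rangle,\tag{37}$$

and that $C\ge J(p)$ for a random target.

Indices bounded away from 1 are not competitive. For them $U_Q=q_\alpha(0)D_\alpha^{-1/\alpha}Q^{1/\alpha-1}$ grows at least as a power of $\lambda$, and $\overline T\ge\mathrm{const}\cdot\lambda U_Q$ by Sections IV A and IV B. For $\alpha\to1$, put $v=(\alpha-1)L$. The MFAT optimized over $r$ is then $(1+o(1))C\lambda\Lambda\,e^v/v^2$, and $e^v/v^2$ is smallest at $v=2$. The problem solved numerically in Ref. [13] therefore has the asymptotic solution

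$$\alpha^*=1+\frac{2+o(1)}{\ln\lambda},\qquad T^*_{\rm stable}\sim\frac{e^2}4\,C\,\lambda\Lambda.\tag{38}$$

Stable flights can also be beaten without taking $\lambda$ large. *For a fixed or Laplace target, any $\lambda$, any $r$ and any $1<\alpha<2$, there is an admissible tempered flight and a rate with strictly smaller MFAT.*

To see this, let $\psi_\epsilon=D_\alpha[(k^2+\epsilon^2)^{\alpha/2}-\epsilon^\alpha]$ with $\epsilon\to0$. Its jumps are completely monotone. Since $0\le\psi-\psi_\epsilon\le D_\alpha\epsilon^\alpha$, Eq. (3) shows that $h_r^\epsilon-h_r=O(\epsilon^\alpha)$ uniformly in $x$. For a fixed target the MFAT thus changes by $O(\epsilon^\alpha)$.

For a Laplace target we also need a tail estimate. As $h_r$ decays algebraically, there is an $x_0>0$ with $h_r^\epsilon(x_0)\ge e^{-x_0/(2\lambda)}$ for all small $\epsilon$. The Markov property gives $h_r^\epsilon(nx_0)\ge h_r^\epsilon(x_0)^n$, and monotonicity gives $h_r^\epsilon(x)\ge e^{-(|x|+x_0)/(2\lambda)}$. Hence $\int p_\lambda/(h_rh_r^\epsilon)$ stays bounded, and the change is again $O(\epsilon^\alpha)$.

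On the other hand, $\psi-\psi_\epsilon\ge\mathrm{const}\cdot\epsilon^\alpha$ for $\epsilon\le k\le2\epsilon$. By Eq. (2), $\langle|X(1)|\rangle$ drops by at least $\eta=\mathrm{const}\cdot\epsilon^{\alpha-1}$. Multiplying $\psi_\epsilon$ and $r$ by $1+\eta$ increases this moment by a factor of at most $1+\eta$, so it preserves admissibility. It also divides the MFAT by $1+\eta$. This gain exceeds the $O(\epsilon^\alpha)$ loss.

### E. Results

The table collects the asymptotic values of $T^*/(\lambda\Lambda)$. The entry marked † refers to completely monotone jumps.

| Flights | Resetting | Random target | Laplace target | Fixed target |
|---|---|---|---|---|
| stable | Poissonian | $e^2C/4$ | $>16.4$ | $>16.4$ |
| all | Poissonian | $J(p)$ | $8$ | $2e\approx5.44$ † |
| all | renewal | between $S(p)$ and $J(p)$ | $8$ | |
| all | arbitrary | between $K(p)$ and $J(p)$ | between $6$ and $6.26$ | |

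The bound 16.4 comes from $e^2C/4\ge\pi e^2/\sqrt2$ when $\langle|\xi|\rangle=1$. Under Poissonian resetting, the best stable flight loses a factor of at least $e^2/4\approx1.85$ for every random target. It loses more than 2 for a Laplace target and more than 3 for a fixed one.

The Cauchy form of the optimal flight is also necessary. Any family attaining Eq. (27) or Eq. (29) has $U_Q\sim\Lambda$, because both lower bounds were proved with $U_Q$ in place of $\Lambda$. Take $r=Q$ in Eq. (15) and put $\varrho(k)=2L(Q+\psi_1)/(\pi k)$. The measure $dk/(kL)$ on $[k_0,1]$ has mass $1-o(1)$, and the integrals of $\varrho$ and $1/\varrho$ against it are both at most $1+o(1)$. The integral of $(\varrho-1)^2/\varrho$ therefore tends to zero, and

$$\frac{2\ln\lambda}{\pi}\,\frac{\psi(k)}{k}\bigg|_{k=\lambda^{-v}}\to1\quad\text{in measure on }0<v<1.\tag{39}$$

An optimal flight must thus be Cauchy-like on almost all logarithmic scales between 1 and $\lambda$.

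## V. Conclusions

For a distant target, the optimal MFAT under Poissonian resetting is a product of two factors. The first, $(2/\pi^2)\ln^2\lambda$, measures repeated visits to the same points and is minimized by inverse-square jumps. The second, $J(p)\lambda$, measures how well the stationary density fits the target distribution. A stable flight has one index to control both factors, and it needs $\alpha>1$ to hit points at all. A Cauchy flight modified at its shortest and longest scales minimizes both together.

The constants are asymptotic and our error estimates decay slowly, so we make no claim about the size of the gain at moderate distances. The exact constant in Eq. (35) remains open, as does the question of whether Brownian motion is optimal among all flights for nearby targets. Asymmetric flights, higher dimensions and targets of finite size, for which the optimal index can behave differently [26], require separate analysis.

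## Appendix A: Lower bound for arbitrary protocols

Fix $s>0$ and let $t=s\lambda\Lambda$. We show that the probability of not finding the target by time $t$ is at least $\Psi(s)-o(1)$. Equation (34) then follows from Fatou's lemma. We represent the searcher's position as $Z(t')=X(t')-X(\text{last reset time before or at }t')$, with a single free flight $X$.

*Choice of scales.* Fix an integer $N$. Let $r_j=L^{3^j}/\lambda$ and $v_j=\Lambda/U_{r_j}$ for $1\le j\le N+1$. The $v_j$ increase and, by Eq. (16), are at most $1+o(1)$. So $v_{j+1}-v_j\le2/N$ for some $j\le N$. For this $j$ write

$$r=r_j,\quad r'=r_{j+1},\quad h=h_r,\quad H=\int h\,dx,\quad\Pi=r'u_{r'},\quad n=\lceil rt+(rt)^{2/3}\rceil.$$

The function $\Pi$ is a symmetric probability density with $\hat\Pi=r'/(r'+\psi)$. Define

$$\kappa=\frac1{2\pi}\int\hat h\hat\Pi\,dk=\frac{r'}{r'-r}\left(1-\frac{v_j}{v_{j+1}}\right),\qquad\eta^2=\frac2{r'U_r}.$$

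Since $\lambda r'=(\lambda r)^3$ and $\lambda r\ge L^3$, for large $\lambda$ we have

$$\frac{nH}\lambda=sv_j(1+o(1)),\qquad\frac{nH\kappa}\lambda\le\frac{3s}N,\qquad\frac{n^2\eta^2}\lambda=O(1/L).\tag{A1}$$

Parseval's identity, with $0\le\hat h\le H\hat\Pi$, $\hat\Pi\le1$ and $1-\hat\Pi\le(r+\psi)/r'$, gives

$$\int h^2dx\le H\kappa,\qquad\int h\,(\Pi*\Pi)\,dx\le\kappa,\qquad\int\Pi(z)\,\|h-h(\cdot-z)\|_2^2\,dz\le\eta^2.\tag{A2}$$

*Reduction to free flights.* Let $0=t_0<t_1<\dots$ be the ticks of an independent Poisson clock of rate $r$. By Chebyshev's inequality, $t_n>t$ with probability tending to one. Let $A_i$ be the set that would be visited during $[t_{i-1},t_i]$ if the searcher moved on from $Z(t_{i-1})$ without resets. Given the history up to $t_{i-1}$, a point $x$ belongs to $A_i$ with probability $h_i(x)=h(x-Z(t_{i-1}))$.

Put $a=\lambda/L$ and suppose $t_n>t$. A point with $|x|>a$ that is visited by time $t$ but lies outside $\bigcup_{i\le n}A_i$ must be reached after a reset with no tick in between. It is therefore visited between the first exit of some run from $[-a,a]$ and the next tick. Each such exit contributes a mean length of at most $H$.

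Two consecutive exits are separated by a reset, so between them $X$ moves at least $a/2$ from its value at the first exit. By Eq. (18), this takes longer than $a/32$ with conditional probability at least $1/2$. A time window of length $a/32$ thus contains at most two exits on average. Including $[-a,a]$ itself, the mean length left out is at most $2a+2(32t/a+1)H=o(\lambda)$.

Since $p$ is bounded, the survival probability is at least $\langle\int p_\lambda F_n\,dx\rangle-o(1)$, where we define

$$F_i=\prod_{l\le i}(1-\mathbf 1_{A_l}),\qquad G_i=\prod_{l\le i}(1-h_l),\qquad d_i=F_i-G_i.$$

*Fluctuations.* We have $d_i=(1-h_i)d_{i-1}-F_{i-1}(\mathbf 1_{A_i}-h_i)$. Convolving with $\Pi$ gives

$$\Pi*d_i=(1-h_i)(\Pi*d_{i-1})+\zeta_i-Y_i,$$

where

$$\zeta_i(x)=\int\Pi(z)[h_i(x)-h_i(x-z)]\,d_{i-1}(x-z)\,dz,\qquad Y_i=\Pi*[F_{i-1}(\mathbf 1_{A_i}-h_i)].$$

As $|d_{i-1}|\le1$, Eq. (A2) gives $\|\zeta_i\|_2\le\eta$. Given the history up to $t_{i-1}$, the other terms are known and $Y_i$ has mean zero. By the Markov property, two points $x,x'$ both belong to $A_i$ with conditional probability at most $[h_i(x)+h_i(x')]h(x-x')$. Bounding a variance by a second moment, we get

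$$\langle\|Y_i\|_2^2\rangle\le\langle\|\Pi*\mathbf 1_{A_i}\|_2^2\rangle\le2H\kappa.$$

The numbers $e_i=\langle\|\Pi*d_i\|_2^2\rangle^{1/2}$ thus satisfy $e_i^2\le(e_{i-1}+\eta)^2+2H\kappa$. By induction, $e_n\le n\eta+\sqrt{2nH\kappa}$.

Also $\int|z|\Pi(z)\,dz\le1+1/r'=o(\lambda)$, so $\|\Pi*p_\lambda-p_\lambda\|_1\to0$. Using $\|p_\lambda\|_2=\|p\|_2/\sqrt\lambda$ and Eq. (A1), we find

$$\Big\langle\Big|\int p_\lambda d_n\,dx\Big|\Big\rangle\le\|p\|_2\sqrt{6s/N}+o(1).\tag{A3}$$

*Allocation of effort.* Comparing the products factor by factor gives $G_n\ge\exp(-\sum_ih_i)-\frac12\sum_ih_i^2$. For every realization, $E(y)=\sum_ih_i(\lambda y)$ has integral $nH/\lambda\le s+o(1)$. The function $\Psi$ is Lipschitz with constant $\|p\|_\infty$, so Eqs. (A1) and (A2) give

$$\int p_\lambda G_n\,dx\ge\Psi(s)-\frac{3s\|p\|_\infty}{2N}-o(1).\tag{A4}$$

Combining Eqs. (A3) and (A4), and letting first $\lambda\to\infty$ and then $N\to\infty$, proves the claim.

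## Appendix B: Resetting at growing thresholds

Consider the flight (7), and let $\sigma$ be its exit time from $(-a,a)$. The jump density (8) is a mixture of exponentials with rates at least $m$. From any starting point, the overshoot is therefore stochastically smaller than an exponential variable with mean $1/m$. Optional stopping of $X(t)^2-2Dt$ gives

$$\langle\sigma\rangle\le\frac{(a+2/m)^2}{2D}.\tag{B1}$$

We next bound $P(x)=\mathrm{Prob}\{\tau_x<\sigma\}$ for $|x|<a$. By Eq. (10), as $r\to0$ the function $\Delta_r$ increases to

$$V(x)=\frac{|x|}{2D}+g(0)-g(x).$$

The Markov property at $\tau=\min(\sigma,\tau_x)$, applied to $h_r$, gives

$$\Delta_r(x)=U_r\langle1-e^{-r\tau}\rangle+\langle e^{-r\tau}\Delta_r(X(\tau)-x)\rangle.$$

The first term vanishes as $r\to0$, by Eqs. (12) and (B1). Monotone convergence then yields $V(x)=\langle V(X(\sigma)-x)\mathbf 1_{\{\sigma<\tau_x\}}\rangle$. Using the Markov property at $\tau_x$ on the complementary event, we obtain

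$$P(x)\,\langle V(X(\sigma)-x)\rangle_x=\langle V(X(\sigma)-x)\rangle_0-V(x),\tag{B2}$$

where the subscripts denote starting points.

The average on the left is at most $g(0)+(2a+1/m)/(2D)$. On the right, symmetry gives $\langle|X(\sigma)-x|\rangle_0\ge a$, so the right-hand side is at least $d/(2D)-g(d)$ with $d=a-|x|$. Since $g$ decreases with $|x|$, Eq. (11) gives $2Dg(d)\le1/(4m^2d)$, which is less than $1/m$ when $d\ge1/m$. Hence

$$P(x)\ge\frac{(a-|x|-1/m)_+}{2Dg(0)+2a+1/m}.\tag{B3}$$

Set $\epsilon=2\lambda/(D\Lambda)$ and $\gamma=1/(m\lambda)$, both of which are $O(L^{-1/2})$. Give the $i$th run the threshold $a_i=\lambda b_i$, with $b_i=i\epsilon$. For $x=\lambda y$, independence of the runs and Eqs. (B1) and (B3) give

$$\frac{T(\lambda y)}{\lambda\Lambda}\le\sum_{i\ge1}\frac\epsilon4(b_i+2\gamma)^2\exp\Big(-\sum_{j<i}P_j\Big),\qquad P_j\ge\frac{\epsilon\,(b_j-|y|-\gamma)_+}{4g(0)/\Lambda+\epsilon(2b_j+\gamma)}.$$

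For large $\lambda$, we have $P_j\ge\epsilon/16$ whenever $b_j\ge2|y|+2$. The sum thus has a uniformly exponential tail and is $O(1+|y|^3)$. We may pass to the limit in the Riemann sums and in the average over the Laplace density:

$$\limsup\frac{\overline T}{\lambda\Lambda}\le\int_0^\infty dy\,e^{-y}\int_0^\infty\frac{b^2}4\,e^{-(b-y)_+^2/8}\,db.$$

The region $b<y$ contributes $1/2$. The remainder is $\frac14\int_0^\infty(2+2z+z^2)e^{-z^2/8}dz=2+\frac32\sqrt{2\pi}$. Their sum is the upper constant in Eq. (35).

## Appendix C: Linnik densities near the Cauchy limit

For $1\le\alpha<2$ and $y\ne0$, the Linnik density has the representation [27]

$$q_\alpha(y)=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\frac{s^\alpha e^{-s|y|}\,ds}{1+2s^\alpha\cos(\pi\alpha/2)+s^{2\alpha}}.\tag{C1}$$

It is jointly continuous in $\alpha$ and $y\ne0$. For $\alpha\le3/2$ it is comparable, with absolute constants, to $\int_0^\infty\min(s^\alpha,s^{-\alpha})e^{-s|y|}ds$. It follows that

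$$(1+|y|)^{-1-\alpha}\lesssim q_\alpha(y)\lesssim\min\{|y|^{-1-\alpha},\ \ln(2+1/|y|)\}.\tag{C2}$$

For $1<\alpha\le3/2$ and $|y|\le1$, keeping only $s>1/|y|$ in the integral for $q_\alpha(0)-q_\alpha(y)$ also gives

$$1-q_\alpha(y)/q_\alpha(0)\gtrsim|y|^{\alpha-1}.\tag{C3}$$

At fixed $l$, Eq. (C2) and the moment condition allow dominated convergence as $\alpha\downarrow1$. Hence $\limsup\inf_l\Phi_\alpha(l)\le C$. Since $q_\alpha(\cdot/l)/l\in\mathcal S$ for $\alpha>1$, the same limit gives $J(p)\le C$.

For the reverse inequality take $\alpha_n\downarrow1$ and $l_n\to l\in[0,\infty]$. If $0<l<\infty$, Fatou's lemma gives $\liminf\Phi_{\alpha_n}(l_n)\ge C$. If $l=0$, Eq. (C2) shows that the integrand of $\Phi_{\alpha_n}(l_n)$ grows at least like $1/l_n$ for each $\xi\ne0$. If $l=\infty$, Eqs. (C2) and (C3) show that it grows at least like $l_n/\ln l_n$. In both of these cases $\Phi_{\alpha_n}(l_n)\to\infty$ by Fatou's lemma. This proves the limit in Eq. (37).

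Finally, Cauchy–Schwarz applied to Eq. (C1) at $\alpha=1$ gives

$$q_1(y)\le\frac1\pi\left(\int_0^\infty\frac{s\,ds}{(1+s^2)^2}\right)^{1/2}\left(\int_0^\infty se^{-2s|y|}ds\right)^{1/2}=\frac1{2\sqrt2\,\pi|y|},$$

which proves the inequality in Eq. (37).
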